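\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zd}{Z_{\mathrm{d}}}
\newcommand{\Qd}{Q_{\mathrm{d}}}
\newcommand{\kd}{\kappa_{\mathrm{d}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}

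\title{Overlap distribution and temperature susceptibility of branching Brownian motion: a short proof by stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnefont, Pain and Zindy compared branching Brownian motion (BBM) with the random energy model (REM) as the inverse temperature $\beta$ decreases to its critical value $1$. They showed that the mean two-temperature overlap is of order $\beta-1$ for the BBM, against $(\beta-1)\log\frac1{\beta-1}$ for the REM, and that the temperature susceptibility of the BBM diverges with a strictly larger constant. We give a short proof of their four main theorems. It uses no description of the decoration process and no earlier estimate on it. We import only the convergence of the extremal process and the classical tail bounds for the maximum. The rest follows from the stationarity of the intensity measure of the clusters.
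\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Motivations}

Derrida's REM \cite{Der} and the BBM \cite{DS} have the same free energy and the same overlap distribution at one temperature. Their extremes differ: those of the REM form a Poisson process, while for the BBM each Poisson point carries a cluster, called a decoration \cite{ABBS,ABK13}. Decorations become visible when two temperatures are compared. This was proved for the discrete Gaussian free field in \cite{PZ} and for the BBM in \cite{Bon}. Bonnefont, Pain and Zindy \cite{BPZ} then measured the effect near the critical point, both on the overlap and on the temperature susceptibility of Sales and Bouchaud \cite{SB}.

Their proofs rest on the work of Cortines, Hartung and Louidor \cite{CHL19,CHL21}, where the decoration is a limit of a conditioned BBM with a spine and is studied through ballot estimates for decorated random walks. The first two moments of its level sets are taken from \cite{CHL19}. The proofs of \cite{CHL19} are then adapted to obtain cross moments, small moments, and a sharp first moment on an event involving the spine. Unusually large clusters have since been described with the same tools \cite{HLW}. We know of no other proof of the results of \cite{BPZ}.

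Here we use only the fact that the clusters are stationary under the BBM dynamics. This gives an exact identity for the mean partition function of a decoration. It also shows that two given kinds of particles are rarely found in the same cluster, by looking at their most recent common ancestor. No spine, second moment on level sets or curved barrier is needed beyond the two classical facts stated next.

\subsection{Definitions and some results}

\paragraph{The extremal process.}
We view the BBM in the frame moving at the critical speed: particles follow Brownian motions with drift $-1$ and split in two at rate $1/2$. Let $\mu_t$ be the point measure of their positions at time $t$. We write $\P_x$ or $\P_\mu$ when the process starts from one particle at $x$ or from a configuration $\mu$, and $\mu+y$ for the translate of $\mu$ by $y$. Set $m_t=\frac32\log(1+t)$.

The first fact we import is the theorem of \cite{ABBS,ABK13}. Under $\P_0$, for the vague topology,
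\begin{equation}\label{eq:conv}
\mu_t+m_t\xrightarrow[t\to\infty]{(\mathrm d)}\sum_{i,j}\delta_{\log\zeta+\xi_i+d_{ij}} .
\end{equation}
Here $\zeta\in(0,\infty)$ is random, $(\xi_i)$ is a Poisson process of intensity $\e^{-y}\dd y$, and the $\cD_i=\sum_j\delta_{d_{ij}}$ are i.i.d.\ copies of the \emph{decoration} $\cD=\sum_j\delta_{d_j}$, a point process whose largest atom is $0$. These three objects are independent.

The second fact concerns $v_t(x)=\P_x(\mu_t((0,\infty))>0)$:
\begin{align}
v_t(m_t-y)&\le C(1+y)\,\e^{-y-cy^2/(1+t)}, && t\ge0,\ y\ge0,\label{eq:up}\\
v_t(m_t-y)&\ge c\,\e^{-y}, && t\ge2,\ 0\le y\le\sqrt t.\label{eq:low}
\end{align}
These bounds go back to Bramson \cite{Bra}. After scaling, \eqref{eq:up} follows from \cite[Corollary 10]{ABK12} (see also \cite[Lemma 3.1]{Cha}; for bounded $t$ it is a first moment bound), and \eqref{eq:low} is \cite[Proposition 9]{Rob}.

\paragraph{Overlap and susceptibility.}
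For $\beta,\beta'>1$, let $S_\beta=\sum_j\e^{\beta d_j}$, define $S_{\beta,i}$ likewise from $\cD_i$, and set
\[
\Zd(\beta)=\sum_i\e^{\beta\xi_i}S_{\beta,i},\qquad
\Qd(\beta,\beta')=\frac{\sum_i\e^{(\beta+\beta')\xi_i}S_{\beta,i}S_{\beta',i}}{\Zd(\beta)\Zd(\beta')}.
\]
By \cite{Bon}, $\Qd(\beta,\beta')$ is the limiting mass at $1$ of the overlap distribution at these two temperatures. The susceptibility $\kd(\beta)$ is defined by
\[
\Corr\big(\log\Zd(\beta),\log\Zd(\beta+h)\big)=1-\kd(\beta)h^2+o(h^2),\qquad h\to0.
\]
The REM is the case $\cD=\delta_0$, for which we write $Z$, $Q$ and $\kappa$.

\paragraph{Notation.}
Throughout, $\alpha=1/\beta$, $\ep=\beta-1$ and $\Psi=\Gamma'/\Gamma$. The constants $c,C>0$ may change from line to line. They may depend on $\beta'$, but not on $\beta$ unless this is indicated.

\subsection{Main results}

The following statements are Theorems 1.1, 1.2, 1.5 and 1.7 of \cite{BPZ}.

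\paragraph{Near-critical two-temperature overlap.}

\begin{thm}[REM case]\label{thm:Qrem}
For $\beta'>1$, we have $\E[Q(\beta,\beta')]=(\beta-1)\log\frac1{\beta-1}+O(\beta-1)$ as $\beta\downarrow1$.
\end{thm}

\begin{thm}[BBM case]\label{thm:Qbbm}
For $\beta'>1$,
\[
0<\liminf_{\beta\downarrow1}\frac{\E[\Qd(\beta,\beta')]}{\beta-1}\le\limsup_{\beta\downarrow1}\frac{\E[\Qd(\beta,\beta')]}{\beta-1}<\infty .
\]
\end{thm}

\paragraph{Temperature susceptibility.}

\begin{thm}[REM case]\label{thm:Krem}
For $\beta>1$,
\[
\kappa(\beta)=\frac{3\,\Psi'(1-1/\beta)}{\pi^2\beta^3(\beta+1)}-\frac1{2(\beta^2-1)^2}.
\]
Thus $\kappa(\beta)\sim(\frac3{2\pi^2}-\frac18)(\beta-1)^{-2}$ as $\beta\downarrow1$, and $\kappa(\beta)\sim(\frac{6}{\pi^2}\zeta(3)-\frac12)\beta^{-5}$ as $\beta\to\infty$, where $\zeta(3)=\sum_{n\ge1}n^{-3}$.
\end{thm}

\begin{thm}[BBM case]\label{thm:Kbbm}
We have $\kd(\beta)>\kappa(\beta)$ for all $\beta>1$, and
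\[
\frac3{2\pi^2}-\frac18<\liminf_{\beta\downarrow1}\,(\beta-1)^2\kd(\beta)\le\limsup_{\beta\downarrow1}\,(\beta-1)^2\kd(\beta)\le\frac3{\pi^2}-\frac18 .
\]
\end{thm}

We do not revisit the examples and criteria of \cite{BPZ} for other decorations, nor the question of whether the limits in Theorems \ref{thm:Qbbm} and \ref{thm:Kbbm} exist.

\paragraph{Sources of the ideas.}
The integral formula for the overlap, its bound by a fractional moment, and the decomposition of $\kd-\kappa$ as a variance come from \cite{BPZ}. We reprove them in a few lines each. The invariance of the extremal process was observed in \cite[Section 3.2]{ABK13}. Chen, Garban and Shekhar \cite{CGS} classified the invariant processes, partly by comparing them at different times. The front positions in Lemma \ref{lem:fronts} are classical \cite{Bra}, and we know the device of controlling level sets through a later maximum from Ding and Zeitouni \cite{DZ}. The functional $G$ of Appendix \ref{app} encodes the Bramson shift studied in \cite{MRR}, and our generator identity is akin to the integral relations of \cite{BBD}. What is new, to our knowledge, is the derivation of the estimates on the decoration from stationarity, and the convexity argument in Section \ref{sec:Kbbm}.

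\subsection{Organization of the paper}

Section \ref{sec:prelim} contains standard Poisson computations and states Proposition \ref{prop:deco}, which gathers all we need about the decoration. Sections \ref{sec:overlap} and \ref{sec:susc} deduce the theorems. Appendix \ref{app} proves Proposition \ref{prop:deco} and is the core of the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Change of measure and properties of \texorpdfstring{$\Zd(\beta)$}{Z}}

Set
\[
X_\beta=S_\beta^{1/\beta},\qquad A(\beta)=\E[X_\beta],\qquad K_\beta=\Gamma(1-\alpha)A(\beta),\qquad U_\beta=\Zd(\beta)^{-1/\beta}.
\]
By the \emph{general decorated case} we mean any decoration with $A(\beta)<\infty$ for all $\beta>1$. Let $\P_\beta$ be the law of $\cD$ biased by $X_\beta/A(\beta)$. The next lemma is standard, see e.g.\ \cite{PT}.

\begin{lem}[General decorated case]\label{lem:poisson}
For $t\ge0$ and $p>-1$,
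\begin{equation}\label{eq:stable}
\E\big[\e^{-t\Zd(\beta)}\big]=\e^{-K_\beta t^\alpha},\qquad
\E[U_\beta^p]=\frac{\Gamma(1+p)}{\Gamma(1+\alpha p)}K_\beta^{-p}.
\end{equation}
Relabel the clusters so that the weights $p_i=\e^{\beta\xi_i}S_{\beta,i}/\Zd(\beta)$ decrease. Then $(p_i)$ has the same law as for the REM and is independent of the $\cD_i$, which are i.i.d.\ with law $\P_\beta$. For $a,b>\alpha$,
\begin{equation}\label{eq:PD}
\E\sum_ip_i^a=\frac{\Gamma(a-\alpha)}{\Gamma(1-\alpha)\Gamma(a)},\qquad
\E\sum_{i\ne j}p_i^ap_j^b=\frac{\alpha\,\Gamma(a-\alpha)\Gamma(b-\alpha)}{\Gamma(1-\alpha)^2\,\Gamma(a+b)}.
\end{equation}
\end{lem}

\begin{proof}
By the mapping theorem, the pairs $(\xi_i+\alpha\log S_{\beta,i},\cD_i)$ form a Poisson process of intensity $A(\beta)\e^{-y}\dd y\otimes\P_\beta$. This gives the Laplace transform and the statement on $(p_i)$ and $(\cD_i)$. The identity $z^{-r}=\Gamma(r)^{-1}\int_0^\infty t^{r-1}\e^{-tz}\dd t$ gives $\E[U_\beta^p]$ for $p>0$, and the formula extends analytically to $p>-1$. The same identity and Mecke's formula give \eqref{eq:PD}.
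\end{proof}

\subsection{The decoration of the BBM}

For $k\in\{0,1\}$, let $D_k=\sum_j(1+|d_j|)^k\e^{d_j}$. Note that $X_\beta$ is nonincreasing in $\beta$ and that $1\le X_\beta\le S_\beta\le D_0\le D_1$. The Gibbs weights inside a decoration and their entropy are
\[
q_j=\frac{\e^{\beta d_j}}{S_\beta},\qquad H_\beta=-\sum_jq_j\log q_j=\log S_\beta+\beta\sum_j|d_j|q_j .
\]

\begin{prop}[BBM case]\label{prop:deco}
\leavevmode
\begin{enumerate}
\item\label{it:mean} $A(\beta)$ is finite for all $\beta>1$, and $A(\beta)\le5/\ep$ for $\beta\le2$. As $\beta\downarrow1$, $\ep A(\beta)$ tends to some $C_\star\in(0,\infty)$.
\item\label{it:upper} For $\beta'>1$, $k\in\{0,1\}$ and $a>0$, we have $\E[aD_k\wedge X_{\beta'}]\le Ca^{1/(2+k)}$. In particular, $\P(D_k\ge z)\le Cz^{-1/(2+k)}$ for $z>0$.
\item\label{it:lower} There is $\delta>0$ such that $\P(X_\beta\ge\delta\ep^{-2})\ge\delta\ep$ for all small $\ep$.
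\item\label{it:nondeg} For every $\beta>1$, $H_\beta$ is not almost surely constant.
\end{enumerate}
\end{prop}

\begin{rem}
The exponents agree with the picture of \cite{CHL21,BPZ}: with probability about $1/L$, a decoration has a large mass at depth $L$, which makes $D_k$ of order $L^{2+k}$ and leaves $X_{\beta'}$ of order $1$. The limit in \ref{it:mean} is deduced in \cite{BPZ} from \cite{CHL19}.
\end{rem}

\section{Overlap distribution at two temperatures}\label{sec:overlap}

\subsection{A formula in the general decorated case}

Take $\cD$ independent of $(\xi_i,\cD_i)_i$, and set $V_b=X_bU_b$ for $b>1$. Mecke's formula, with the added cluster placed at $-\log r$, gives
\begin{equation}\label{eq:Q}
\E[\Qd(\beta,\beta')]=\E\int_0^\infty\frac{\dd r}{\big(1+(r/V_\beta)^\beta\big)\big(1+(r/V_{\beta'})^{\beta'}\big)} .
\end{equation}

\subsection{The REM case}

\begin{proof}[Proof of Theorem \ref{thm:Qrem}]
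Here $V_b=U_b$ and $K:=K_\beta=1/\ep+O(1)$. In \eqref{eq:Q}, we have $(1+(r/U_\beta)^\beta)^{-1}\le U_\beta/r$. Replacing $(1+(r/U_{\beta'})^{\beta'})^{-1}$ by $\1_{r\le1}$ therefore costs at most $\E[U_\beta(2+|\log U_{\beta'}|)]$, which is $O(\ep)$ by Cauchy--Schwarz and \eqref{eq:stable}. What remains is
\[
\int_0^1\E\Big[\frac1{1+r^\beta Z(\beta)}\Big]\dd r=\int_0^1\!\!\int_0^\infty\e^{-t-Krt^\alpha}\dd t\dd r=\frac1K\int_0^\infty\e^{-t}\big(1-\e^{-Kt^\alpha}\big)\frac{\dd t}{t^\alpha}.
\]
In the last integral, the ranges $t\le K^{-\beta}$ and $t\ge1$ contribute $O(1)$. In between, $\e^{-t}(1-\e^{-Kt^\alpha})$ differs from $1$ by at most $t+1/(Kt^\alpha)$, and this error also contributes $O(1)$. Finally, $\int_{K^{-\beta}}^1t^{-\alpha}\dd t=\beta(1-K^{-\ep})/\ep=\log K+O(1)$.
\end{proof}

\subsection{The BBM case}

\begin{proof}[Proof of Theorem \ref{thm:Qbbm}]
By Proposition \ref{prop:deco}\ref{it:mean}, $K_\beta\sim C_\star\ep^{-2}$.

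\emph{Upper bound.} Use $(1+z^\beta)^{-1}\le z^{-3/4}$ in \eqref{eq:Q}, then independence, H\"older's inequality and \eqref{eq:stable}:
\[
\E[\Qd(\beta,\beta')]\le C\,\E\big[V_\beta^{3/4}V_{\beta'}^{1/4}\big]\le C\ep^{3/2}\,\E\big[X_\beta^{3/4}X_{\beta'}^{1/4}\big].
\]
Since $x^{3/4}y^{1/4}=\frac3{16}\int_0^\infty(ax\wedge y)\,a^{-7/4}\dd a$, Parts \ref{it:mean} and \ref{it:upper} of Proposition \ref{prop:deco} give
\[
\E\big[X_\beta^{3/4}X_{\beta'}^{1/4}\big]\le C\int_0^\infty\Big(\frac a\ep\wedge\sqrt a\Big)a^{-7/4}\dd a\le C\ep^{-1/2}.
\]

\emph{Lower bound.} By \eqref{eq:stable} with $p=-1/2$ and Markov's inequality, there is $c>0$ such that $U_\beta\ge c\ep^2$ and $U_{\beta'}\ge c$ with probability at least $1/2$. Independently, $X_\beta\ge\delta\ep^{-2}$ with probability at least $\delta\ep$, by Proposition \ref{prop:deco}\ref{it:lower}. When both events occur, $V_\beta\wedge V_{\beta'}\ge c\delta$, so the integral in \eqref{eq:Q} is at least $c\delta/4$.
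\end{proof}

\section{Temperature susceptibility}\label{sec:susc}

\subsection{A formula in the general decorated case}

Let $\cH_0=-\sum_ip_i\log p_i$ be the entropy of the cluster weights.

\begin{lem}[General decorated case]\label{lem:kappa}
The susceptibility exists, and
\[
\kappa(\beta)=\frac1{2\beta^4}\Big(\frac{6\Var(\cH_0)}{\pi^2(1-\alpha^2)}-\frac{\alpha^2}{(1-\alpha^2)^2}\Big),\qquad
\kd(\beta)=\kappa(\beta)+\frac{3\Var_\beta(H_\beta)}{\pi^2\beta^3(\beta+1)}.
\]
\end{lem}

\begin{proof}
The function $F(\alpha)=\alpha\log\Zd(1/\alpha)=-\log U_\beta$ is convex by H\"older's inequality. Its derivative is the entropy $\cH$ of the weights $\e^{\beta(\xi_i+d_{ij})}/\Zd(\beta)$. By \eqref{eq:stable}, $F(\alpha)$ has variance $\sigma^2=\frac{\pi^2}6(1-\alpha^2)$. The difference quotients of $F$ are monotone, so $F$ is differentiable in $L^2$.

Let $N(\alpha)=(F(\alpha)-\E F(\alpha))/\sigma(\alpha)$, a unit vector of $L^2$. One minus the correlation of $F(\alpha)$ and $F(\tilde\alpha)$ equals $\frac12\|N(\alpha)-N(\tilde\alpha)\|_2^2$. Hence $\kd(\beta)=\|N'(\alpha)\|_2^2/(2\beta^4)$. Since $N'\perp N$,
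\[
\|N'\|_2^2=\Var(\cH)/\sigma^2-(\sigma'/\sigma)^2 .
\]
For the REM, $\cH=\cH_0$, which gives the first formula. In general, the chain rule for entropy reads $\cH=\cH_0+\sum_ip_iH_{\beta,i}$, where $H_{\beta,i}$ is computed from $\cD_i$. By Lemma \ref{lem:poisson} and $\E\sum_ip_i^2=1-\alpha$, we get $\Var(\cH)=\Var(\cH_0)+(1-\alpha)\Var_\beta(H_\beta)$.
\end{proof}

\subsection{The REM case}

\begin{proof}[Proof of Theorem \ref{thm:Krem}]
We need the variance of $\cH_0$, which is known (see \cite{APP}). Differentiating \eqref{eq:PD} gives $\eta:=\E[\cH_0]=\Psi(1)-\Psi(1-\alpha)$. Applying $\partial_a\partial_b$ to $\E[\sum_{i,j}p_i^ap_j^b]$ at $a=b=1$, and using $\Psi(z+1)=\Psi(z)+1/z$, gives
\begin{align*}
\E[\cH_0^2]&=(1-\alpha)\Big[\Big(\eta-\frac\alpha{1-\alpha}\Big)^2+\Psi'(2-\alpha)\Big]+\alpha(\eta+1)^2-\Psi'(2)\\
&=\eta^2+(1-\alpha)\Psi'(1-\alpha)-\frac{\pi^2}6 .
\end{align*}
Insert this in Lemma \ref{lem:kappa} to get the formula for $\kappa$. The two equivalents follow from $\Psi'(z)\sim z^{-2}$ as $z\to0$ and $\Psi'(1-\alpha)=\frac{\pi^2}6+2\zeta(3)\alpha+O(\alpha^2)$ as $\alpha\to0$.
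\end{proof}

\subsection{The BBM case}\label{sec:Kbbm}

\begin{proof}[Proof of Theorem \ref{thm:Kbbm}]
The inequality $\kd>\kappa$ follows from Lemma \ref{lem:kappa} and Proposition \ref{prop:deco}\ref{it:nondeg}. Put $Y_\beta=(1-\alpha)H_\beta$. By Lemma \ref{lem:kappa} and Theorem \ref{thm:Krem}, it remains to show that
\[
0<\liminf_{\beta\downarrow1}\Var_\beta(Y_\beta)\le\limsup_{\beta\downarrow1}\Var_\beta(Y_\beta)\le1 .
\]

\emph{Upper bound.} The function $\alpha\mapsto\log X_{1/\alpha}$ is convex with derivative $H_\beta$. For $|\theta|<1$, define $\beta_\theta$ by $1/\beta_\theta=\alpha+\theta(1-\alpha)$. Then $X_{\beta_\theta}\ge X_\beta\e^{\theta Y_\beta}$, and Proposition \ref{prop:deco}\ref{it:mean} gives
\[
\E_\beta\big[\e^{\theta Y_\beta}\big]\le\frac{A(\beta_\theta)}{A(\beta)}\xrightarrow[\beta\downarrow1]{}\frac1{1-\theta}.
\]
So the laws of $Y_\beta$ are tight, all powers of $Y_\beta$ are uniformly integrable, and any subsequential limit $Y$ satisfies $\E[\e^{\theta Y}]\le1/(1-\theta)$ for $|\theta|<1$. Expanding at $\theta=0$ yields $\E[Y]=1$ and $\E[Y^2]\le2$. This proves the upper bound, and also that $\E_\beta[Y_\beta]\to1$.

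\emph{Lower bound.} It now suffices to find an event of $\P_\beta$-probability bounded away from $0$ on which $Y_\beta\le1/2$. We use clusters that are large at a lower temperature. By Proposition \ref{prop:deco}\ref{it:upper} and \ref{it:lower}, there is $R\ge1$ such that, for all small $\lambda>0$, the event
\[
B=\big\{X_{1+\lambda}\ge\delta\lambda^{-2},\ D_1\le R\lambda^{-3}\big\}
\]
has probability at least $\delta\lambda/2$. Take $\lambda=n\ep$ with $n=6R/\delta$. On $B$ we have $\delta\lambda^{-2}\le X_\beta\le S_\beta\le D_1\le R\lambda^{-3}$, so for small $\ep$,
\[
H_\beta\le\log D_1+\frac{2D_1}{S_\beta}\le\frac{3R}{\delta\lambda}=\frac1{2\ep}.
\]
Thus $Y_\beta\le1/2$ on $B$. Moreover $\P_\beta(B)\ge\delta\lambda^{-2}\,\P(B)/A(\beta)\ge\delta^2/(10n)$.
\end{proof}

\appendix

\section{Proof of the estimates on the decoration of the BBM}\label{app}

The intensity of the clusters is the $\sigma$-finite measure
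\[
\Lambda=\int_\R\P(\cD+y\in\cdot\,)\,\e^{-y}\dd y .
\]
We write $\Lambda[\,\cdot\,]$ for the integral over a configuration $\mu$ with respect to $\Lambda$. For measurable $f\colon\R\to[0,1]$, set
\[
\pi_f(\mu)=1-\prod_{x\in\mu}(1-f(x)),\qquad T_tf(x)=\E_x[\pi_f(\mu_t)],\qquad G(f)=\Lambda[\pi_f].
\]
If each atom $x$ is painted independently with probability $f(x)$, then $\pi_f$ is the probability that some atom is painted. The F-KPP semigroup $T_t$ is monotone, commutes with translations, and satisfies $\E_\mu[\pi_f(\mu_t)]=\pi_{T_tf}(\mu)$. Note that
\[
v_t=T_t\1_{(0,\infty)},\qquad G(\1_{(0,\infty)})=1,\qquad G(f(\cdot-a))=\e^{-a}G(f).
\]
Since $\frac12(1\wedge\mu(f))\le\pi_f(\mu)\le1\wedge\mu(f)$, we have for $C\ge1$
\begin{equation}\label{eq:sub}
f\le C\sum_jf_j\quad\Longrightarrow\quad\pi_f\le2C\sum_j\pi_{f_j},
\end{equation}
and so the same holds for $T_t$ and $G$.

\subsection{Three fronts}

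We use the nondecreasing functions $\varphi_b(x)=1\wedge\e^{bx}$ and $\omega(x)=1\wedge(1+|x|)\e^x$. From \eqref{eq:up} we get, for $t\ge0$, $x\in\R$ and $0<\ep\le1$,
\begin{equation}\label{eq:v}
v_t\le C\omega(\cdot-m_t),\qquad v_{\ep^{-2}}(x)\le C(\ep^2\e^x)^{1+\ep}.
\end{equation}
For the second bound, put $t=\ep^{-2}$ and $x=m_t-y$. Then use $\ep^2\e^{m_t}\ge1/\ep$ and, for $y\ge0$, $(1+y)\e^{-c\ep^2y^2}\le C\ep^{-1}\e^{-\ep y}$.

\begin{lem}[BBM case]\label{lem:fronts}
For $t>0$ and $b>1$,
\[
T_t\omega\le2\omega,\qquad T_t\varphi_1\le\omega(\cdot-\tfrac12\log t),\qquad T_t\varphi_b\le C_b\,\omega(\cdot-m_t).
\]
\end{lem}

\begin{proof}
Let $x<L$. Since $\int\e^z\mu_t(\mathrm dz)$ is a martingale, some particle reaches $L$ with $\P_x$-probability at most $\e^{x-L}$. By the many-to-one formula, with $B$ a standard Brownian motion started at $x$,
\[
T_tf(x)\le\e^{x-L}+\e^x\,\E\Big[\e^{-B_t}f(B_t)\,;\ \max_{[0,t]}B<L\Big].
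\]
For $f=\omega$ and $L=0$, the expectation is at most $1+|x|$ by optional stopping. For $f=\varphi_1$ and $L=\frac12\log t$, it is at most $(L-x)/\sqrt t$. This proves the first two bounds, which are trivial for $x\ge L$.

For the third, fix $0<\gamma<\min(b-1,\frac12)$ and let $t_j=100j^2$. If $j\ge1$ and $x\ge-j$, then \eqref{eq:low} with $y=m_{t_j}+(1+\gamma)j\le\sqrt{t_j}$ gives
\[
v_{t_j}(x-\gamma j)\ge cj^{-3}\e^{-(1+\gamma)j}\ge c_b\,\e^{-b(j-1)}.
\]
Taking the smallest such $j$, we obtain
\begin{equation}\label{eq:delay}
\varphi_b\le C_b\sum_{j\ge1}v_{t_j}(\cdot-\gamma j).
\end{equation}
Apply $T_t$. By \eqref{eq:sub} and \eqref{eq:v},
\[
T_t\varphi_b\le C_b\sum_jv_{t+t_j}(\cdot-\gamma j)\le C_b\sum_j\omega(\cdot-m_t-\gamma j).
\]
To conclude, use $T_t\varphi_b\le1$ on $[m_t,\infty)$, and $\omega(z-a)\le(1+a)\e^{-a}\omega(z)$ for $z\le0\le a$.
\end{proof}

\subsection{Stationarity}

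\begin{lem}[BBM case]\label{lem:stat}
For $s\ge0$, we have $\int\P_\mu(\mu_s\in\cdot\,)\,\Lambda(\mathrm d\mu)=\Lambda$. In particular $G\circ T_s=G$.
\end{lem}

\begin{proof}
For continuous $f$ with compact support, \eqref{eq:conv} gives
\begin{equation}\label{eq:lap}
T_tf(m_t+o(1))\xrightarrow[t\to\infty]{}1-\E\big[\e^{-\zeta G(f)}\big].
\end{equation}
This extends to every continuous $f$ with $f(x)\le C\e^{3x}$. Indeed, $f\1_{|x|>L}\le C\varphi_2(\cdot-L/2)$, so by Lemma \ref{lem:fronts}, cutting $f$ off outside $[-L,L]$ changes the left side by at most $C\omega(1-L/2)$, uniformly in large $t$. The right side converges as $L\to\infty$ by monotone convergence.

If $f$ is continuous with compact support, then $T_sf$ is continuous, and it is $O(\e^{3x})$ by a first moment bound. Since $T_{t+s}f=T_tT_sf$ and $m_{t+s}-m_t\to0$, \eqref{eq:lap} yields $G(T_sf)=G(f)<\infty$. In other words, $\pi_f$ has the same integral under the two measures of the statement.

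Replacing $f$ by $\eta f$ with $\eta\downarrow0$ shows that $\mu_s$ is locally finite almost everywhere. These integrals also determine the measure: the finite measure $\pi_{f_0}\Lambda$ has generating functional $f\mapsto G(f_0+f-f_0f)-G(f)$, and $\pi_{f_0}\uparrow1$ on nonempty configurations as $f_0\uparrow1$.
\end{proof}

\subsection{The generator identity}

Let $W_\beta=\sum_{x\in\mu}\e^{\beta x}$. By \eqref{eq:delay} and Lemma \ref{lem:stat},
\begin{equation}\label{eq:finite}
A(\beta)=\Lambda(W_\beta\ge1)\le2G(\varphi_\beta)\le C_\beta\sum_j\e^{-\gamma j}<\infty .
\end{equation}
The change of variable $z=\e^{\beta y}S_\beta$ shows that, for $\phi\ge0$,
\begin{equation}\label{eq:scale}
\Lambda[\phi(W_\beta)]=\alpha A(\beta)\int_0^\infty\phi(z)\,z^{-1-\alpha}\dd z .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:deco}\ref{it:mean}]
Let $\beta\le2$ and $F=1-\e^{-W_\beta}$, which is $\Lambda$-integrable by \eqref{eq:scale}. The generator $\cL$ of the BBM applies $\frac12\partial^2-\partial$ to each particle and duplicates it at rate $1/2$. Hence
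\[
2\cL F=\e^{-W_\beta}\Big(\ep^2W_\beta-\sum_{x\in\mu}\rho(\e^{\beta x})\Big),\qquad\rho(z)=\beta^2z^2+z-1+\e^{-z}\in[z^2,5z^2].
\]
In particular $|\cL F|\le C(W_\beta+W_\beta^2)\e^{-W_\beta}\le CF$. Dynkin's formula
\[
\E_\mu[F(\mu_1)]-F(\mu)=\int_0^1\E_\mu[\cL F(\mu_t)]\dd t
\]
holds for finite $\mu$, hence by bounded convergence whenever $W_\beta(\mu)<\infty$. Integrating it against $\Lambda$ gives $\Lambda[\cL F]=0$, by Lemma \ref{lem:stat}. With the change of variable used for \eqref{eq:scale}, this reads
\begin{equation}\label{eq:identity}
\ep^2\,\Gamma(1-\alpha)A(\beta)=\E\int_0^\infty X_\beta\sum_j\rho(zq_j)\,\e^{-z}z^{-1-\alpha}\dd z .
\end{equation}
Now $X_\beta\sum_jq_j^2\le S_\beta\max_jq_j=1$, so the integrand is at most $5z^{1-\alpha}\e^{-z}$. The right side is thus at most $5\Gamma(2-\alpha)\le5\ep\,\Gamma(1-\alpha)$, which gives $A(\beta)\le5/\ep$.

The proof of Part \ref{it:upper} below uses only this bound and \eqref{eq:finite}, and it shows that $D_0<\infty$ a.s. So, as $\beta\downarrow1$, we have $X_\beta\to D_0$ and $q_j\to\e^{d_j}/D_0$, with $q_j\le\e^{d_j}$. By dominated convergence, the right side of \eqref{eq:identity} has a limit $C_\star\in(0,\infty)$. Since $\ep\,\Gamma(1-\alpha)\to1$, we get $\ep A(\beta)\to C_\star$.
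\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deco}\ref{it:nondeg}]
The entropy $H(\mu)$ of the weights $(\e^{\beta x}/W_\beta)_{x\in\mu}$ is translation invariant, and finite $\Lambda$-a.e.\ by \eqref{eq:finite} applied with a smaller $\beta$. If $H_\beta=h$ a.s., then Lemma \ref{lem:stat} provides $\mu$ such that $H(\mu_1)=h$, $\P_\mu$-a.s. With positive probability, the top particle of $\mu$ has exactly two descendants at time $1$, so $h>0$. Given this event and all other positions at time $1$, the position of one of these two has a positive density on $\R$. As that position tends to $+\infty$, $H(\mu_1)$ tends to $0$. Hence $h=0$, a contradiction.
\end{proof}

\subsection{Two colours in one cluster}

For $f,g\colon\R\to[0,1]$, let $I(f,g)=\Lambda[\pi_f\pi_g]$, $f_t=T_tf$ and $g_t=T_tg$.

\begin{lem}[BBM case]\label{lem:two}
We have
\[
\frac14\int_0^\infty\Lambda\big[\mu(f_tg_t)\,;\ \mu(f_t+g_t)\le\tfrac12\big]\dd t\ \le\ I(f,g)\ \le\ G(fg)+\int_0^\infty G(f_tg_t)\dd t .
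\]
\end{lem}

\begin{proof}
Run the BBM from $\Lambda$ up to a time $\tau\ge1$. Paint each final particle at $x$ red with probability $f(x)$ and, independently, blue with probability $g(x)$; it may receive both colours. By stationarity, $I(f,g)$ is the measure of the event that both colours occur.

Give each earlier particle the colours of its descendants. Given the past, the particles alive at time $\tau-t$ are coloured independently. One at $x$ is red with probability $f_t(x)$, blue with probability $g_t(x)$, and has some colour with a probability $c_t(x)$, where $f_tg_t\le c_t\le f_t+g_t$.

If two or more coloured particles show both colours between them, then one of them is red and a different one is blue. Our event therefore splits into three disjoint cases.
\begin{enumerate}[label=(\alph*)]
\item Exactly one particle is coloured at time $\tau$, and it has both colours. This has measure
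\[
\Lambda\Big[\sum_{x\in\mu}f(x)g(x)\prod_{y\in\mu\setminus\{x\}}(1-c_0(y))\Big].
\]
\item At some time $\tau-t$, a particle splits into two children, one red and the other blue, and no other particle alive then is coloured. Such a split is unique, because it is the most recent common ancestor of the coloured particles. Splits occur at rate $1/2$ and $\mu_{\tau-t}$ is distributed as $\Lambda$, so this case has measure
\[
\frac12\int_0^\tau\Lambda\Big[\sum_{x\in\mu}r_t(x)\prod_{y\in\mu\setminus\{x\}}(1-c_t(y))\Big]\dd t .
\]
Here $r_t\in[f_tg_t,2f_tg_t]$ is the probability that one child is red and the other blue.
\item At time $0$, one particle is red and a different one is blue. This has measure at most $\Lambda[1\wedge\mu(f_\tau)\mu(g_\tau)]$.
\end{enumerate}

For the lower bound, keep case (b), use $\prod(1-c_t(y))\ge1-\mu(f_t+g_t)$, and let $\tau\to\infty$.

For the upper bound, use $c_t\ge f_tg_t$ and the inequality $\sum_xu(x)\prod_{y\ne x}(1-u(y))\le\pi_u(\mu)$ with $u=f_tg_t$. This bounds (a) and (b) by the two terms of the statement, and it remains to discard (c). By monotone convergence, we may assume $f,g\le\1_{(-a,\infty)}$ for some $a$. Take $\ep=\tau^{-1/2}$ and $\beta=1+\ep$. By \eqref{eq:v}, $f_\tau(x)$ and $g_\tau(x)$ are at most $C_a(\ep^2\e^x)^\beta$. By \eqref{eq:scale}, case (c) has measure at most
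\[
\Lambda\big[1\wedge(C_a\ep^{2\beta}W_\beta)^2\big]\le C_a\,\ep^2A(\beta)\le C_a\,\ep ,
\]
which vanishes as $\tau\to\infty$.
\end{proof}

\subsection{Tail bounds}

\begin{proof}[Proof of Proposition \ref{prop:deco}\ref{it:upper}]
Let $p,q>0$ and $\theta\in[\frac14,\frac34]$, and suppose that $u,w\colon\R\to[0,1]$ satisfy $u\le C\omega(\cdot+\log p)$ and $w\le C\omega(\cdot+\log q)$. We claim that
\begin{equation}\label{eq:product}
G(uw)\le Cp^\theta q^{1-\theta}.
\end{equation}
Indeed, $\omega(x)\le C\e^{\gamma x}$ for $0\le\gamma\le\frac{15}{16}$. With the exponents $\frac54\theta$ and $\frac54(1-\theta)$, this gives $uw\le C\varphi_{5/4}(\cdot+\log(p^\theta q^{1-\theta}))$, and $G(\varphi_{5/4})$ is finite by \eqref{eq:finite}.

Take $g=\varphi_{\beta'}$. Take $f=\varphi_1(\cdot+\log a)$ if $k=0$, and $f=\omega(\cdot+\log a)$ if $k=1$. For $\mu=\cD+y$, we have
\[
\mu(f)\ge1\wedge a\e^yD_k,\qquad\mu(g)\ge1\wedge(\e^yX_{\beta'})^{\beta'} .
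\]
So $\pi_f\pi_g\ge1/4$ as soon as $\e^{-y}\le aD_k\wedge X_{\beta'}$, and therefore $\E[aD_k\wedge X_{\beta'}]\le4I(f,g)$.

We bound $I(f,g)$ by Lemma \ref{lem:two}. First, \eqref{eq:product} with $p=a$ and $q=1$ gives $G(fg)\le Ca^{1/(2+k)}$. Next, by Lemma \ref{lem:fronts}, \eqref{eq:product} applies to $f_t$ and $g_t$ with $p=at^{(k-1)/2}$ and $q=t^{-3/2}$. Writing $t_*=a^{-2/(2+k)}$, we get
\[
G(f_tg_t)\le Ct^{-3/2}(t/t_*)^{(1+k/2)\theta}.
\]
Choose $\theta=3/4$ for $t\le t_*$ and $\theta=1/4$ for $t>t_*$. The integral over $t$ is then at most $Ct_*^{-1/2}=Ca^{1/(2+k)}$. The tail bound follows by taking $a=1/z$, since $X_{\beta'}\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deco}\ref{it:lower}]
Let $s=\ep^{-2}$, $f=v_s$ and $g=\1_{(0,\infty)}$, so that $f_t=v_{t+s}$ and $g_t=v_t$. By Part \ref{it:upper}, we can fix $R$ with $\P(D_1\le R)\ge1/2$.

Let $t\ge s$, and consider the configurations $\mu=\cD+m_t-y$ with $D_1\le R$ and $y\in[L,L+1]$, where $L$ is a large constant. They have $\Lambda$-measure at least $\e^{-m_t}/2$. For these configurations, \eqref{eq:v} gives
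\[
\mu(f_t+g_t)\le CR(1+y)\e^{-y}\le1/2 .
\]
Moreover $0\le m_{t+s}-m_t\le2$, so \eqref{eq:low} applied at the top atom gives $\mu(f_tg_t)\ge c$ for small $\ep$. By Lemma \ref{lem:two},
\[
I(f,g)\ge c\int_s^\infty\e^{-m_t}\dd t\ge c\ep .
\]

On the other hand, $\pi_g(\cD+y)=\1_{y>0}$. By \eqref{eq:v},
\[
\pi_f(\cD+y)\le1\wedge C(\ep^2\e^yX_\beta)^\beta\le C(\ep^2\e^yX_\beta)^{3/4}.
\]
Integrating against $\e^{-y}\dd y$ on $(0,\infty)$ gives, for any $\delta>0$,
\[
I(f,g)\le\P(\ep^2X_\beta\ge\delta)+C\,\E\big[(\ep^2X_\beta)^{3/4}\,;\ \ep^2X_\beta<\delta\big].
\]
Since $X_\beta\le D_0$, Part \ref{it:upper} gives $\P(\ep^2X_\beta\ge z)\le C\ep z^{-1/2}$, so the last term is at most $C\delta^{1/4}\ep$. Thus $\P(\ep^2X_\beta\ge\delta)\ge(c-C\delta^{1/4})\ep$, and it suffices to take $\delta$ small.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABBS} E. A\"id\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013).

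\bibitem{APP} E. Archer, I. M. Park and J. Pillow. Bayesian entropy estimation for countable discrete distributions. \emph{J. Mach. Learn. Res.} 15 (2014).

\bibitem{ABK12} L.-P. Arguin, A. Bovier and N. Kistler. Poissonian statistics in the extremal process of branching Brownian motion. \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{ABK13} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. \emph{EPL} 122 (2018).

\bibitem{Bon} B. Bonnefont. The overlap distribution at two temperatures for the branching Brownian motion. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{BPZ} B. Bonnefont, M. Pain and O. Zindy. Branching Brownian motion versus Random Energy Model in the supercritical phase: overlap distribution and temperature susceptibility. arXiv:2404.02888.

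\bibitem{Bra} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983).

\bibitem{Cha} L. Chataignier. Upper moderate deviation probabilities for the maximum of branching Brownian motion. arXiv:2505.11363.

\bibitem{CGS} X. Chen, C. Garban and A. Shekhar. The fixed points of branching Brownian motion. arXiv:2012.03917.

\bibitem{CHL19} A. Cortines, L. Hartung and O. Louidor. The structure of extreme level sets in branching Brownian motion. \emph{Ann. Probab.} 47 (2019).

\bibitem{CHL21} A. Cortines, L. Hartung and O. Louidor. More on the structure of extreme level sets in branching Brownian motion. \emph{Electron. Commun. Probab.} 26 (2021).

\bibitem{Der} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24 (1981).

\bibitem{DS} B. Derrida and H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988).

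\bibitem{DZ} J. Ding and O. Zeitouni. Extreme values for two-dimensional discrete Gaussian free field. \emph{Ann. Probab.} 42 (2014).

\bibitem{HLW} L. Hartung, O. Louidor and T. Wu. A probabilistic proof for stable fluctuations in the extremal process of branching Brownian motion. arXiv:2504.21455.

\bibitem{MRR} L. Mytnik, J.-M. Roquejoffre and L. Ryzhik. Fisher-KPP equation with small data and the extremal process of branching Brownian motion. \emph{Adv. Math.} 396 (2022).

\bibitem{PZ} M. Pain and O. Zindy. Two-temperatures overlap distribution for the 2D discrete Gaussian free field. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{PT} D. Panchenko and M. Talagrand. On one property of Derrida--Ruelle cascades. \emph{C. R. Math. Acad. Sci. Paris} 345 (2007).

\bibitem{Rob} M. I. Roberts. A simple path to asymptotics for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 41 (2013).

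\bibitem{SB} M. Sales and J.-P. Bouchaud. Rejuvenation in the random energy model. \emph{Europhys. Lett.} 56 (2001).

\end{thebibliography}

\end{document}
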